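\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\Large\bf Precise deviations for nonlinear Hawkes processes\\ with long memory
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Exciting functions fitted to earthquake and financial data often decay like $t^{-\alpha}$ with $1<\alpha<2$, so their first moment is infinite. In this paper, we obtain precise large deviations for nonlinear Hawkes processes in this range. The link is bounded and analytic, and no monotonicity, sign or contraction condition is imposed. The limiting cumulant generating function is smooth in the tilt and the baseline outside a closed set of Hausdorff dimension at most $2/\alpha$. Off this set, the point and tail probabilities have saddlepoint expansions of all orders. For $\alpha>3/2$, the Bahadur--Rao formula holds, with an explicit extra stretched exponential factor, at every level where the rate function has positive curvature. Precise moderate deviations are also given.
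\end{abstract}

\section{Introduction}

A nonlinear Hawkes process is a simple point process $N_t$, started at time zero with no history, whose stochastic intensity is
\begin{equation}\label{intensity}
\lambda_t=\varphi\left(\nu+\int_0^{t-}h(t-s)\,dN_s\right).
\end{equation}
We call $\nu\in\R$ the baseline, $h$ the exciting function and $\varphi$ the link. The choice $\varphi(z)=z$, $\nu>0$, $h\ge0$ gives the linear process of Hawkes \cite{Hawkes}. The general model is due to Br\'emaud and Massouli\'e \cite{BM}.

Negative values of $h$ describe inhibition and a bounded link describes saturation, which makes \eqref{intensity} a natural model for spike trains. In other applications the main feature is slow decay of $h$. Aftershocks are modelled by the Omori power law \cite{Ogata}. Studies of high frequency markets report power laws with exponents slightly above one \cite{BJM}, or near $1.15$ and $1.45$ depending on the time scale \cite{HBB}. For such kernels $\int_0^\infty t|h(t)|dt=\infty$.

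Two assumptions are in force throughout the paper. First,
\begin{equation}\label{A1}
\inf_{\R}\varphi>0,\quad\text{and $\varphi$ extends to a bounded holomorphic function on a strip around $\R$.}
\end{equation}
A logistic function plus a positive constant is an example. Second, $h\in C^2[0,\infty)$ and, for some $\alpha\in(1,2)$,
\begin{equation}\label{A2}
|h^{(j)}(t)|\le C(1+t)^{-\alpha-j},\qquad j=0,1,2.
\end{equation}
The sign and the size of $h$ are arbitrary.

We next review what is known. For the linear process, Bordenave and Torrisi \cite{BT} proved the large deviation principle. Gao and Zhu \cite{GZ} refined it to an expansion of Bahadur--Rao type \cite{BR}, using the mod-$\phi$ method of \cite{FMN}. They rely on the immigration-birth representation \cite{HO}, and an expansion with error $t^{-v}$ requires a moment of $h$ of order $v+1$. For nonlinear processes, Zhu proved a central limit theorem \cite{ZhuCLT} and large deviation principles \cite{ZhuP,ZhuM}. Wang and Zhu \cite{WZ} recently proved a moderate deviation principle, assuming monotonicity, contraction and a finite first moment. Cheng and Wang \cite{CW} treat summable kernels in discrete time under contraction. These nonlinear deviation results give only the leading term of the logarithm of the probability.

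There are two obstacles to a precise result for \eqref{intensity}. The moment generating function satisfies no closed equation. Moreover, the exponentially tilted process is a one-dimensional Gibbs point process with a long-range many-body interaction. The classical proofs that such systems have no phase transition need a finite first moment \cite{Dob,CO}, and Dyson's model \cite{Dyson} has a transition for $1<\alpha<2$. We therefore do not try to exclude transitions. We show that a bound on second differences of the limiting cumulant generating function at a single point forces smoothness near that point, together with precise deviations. By convexity the bound can fail only on a small set.

This scheme is modelled on partial regularity theory for differential equations, as in \cite{CKN}. Several tools come from statistical mechanics. Lemma \ref{lem:count} is a superstability estimate in the spirit of \cite{Ruelle}, and the dilation in Proposition \ref{prop:p} is the scaling device of \cite{DM}. Block expansions for one-dimensional systems appear in \cite{CO}, and give infinite differentiability for random couplings in \cite{COT}. Freezing part of the configuration to estimate a characteristic function is standard, see \cite{CCT}. The passage from generating functions to probabilities follows \cite{CS,FMN}. The main new step is Lemma \ref{lem:block}, which turns the bound on second differences into concentration at all scales.

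Section \ref{sec:main} states the results, with precise large deviations in Section \ref{sec:LD} and precise moderate deviations in Section \ref{sec:MD}. Section \ref{sec:ex} illustrates them for the Omori kernel. The proofs are collected in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

The mod-$\phi$ method starts from a limit $e^{-t\eta(z)}\E[e^{zN_t}]\to\psi(z)$ on a complex strip. With long memory this limit does not exist in general, and the baseline has to be treated as a second variable. For $w=(\theta,\nu)\in\R^2$ put
\[
K_t(w)=\log\E[e^{\theta N_t}],\qquad p_t=K_t/t,\qquad H(t)=\int_t^\infty h(s)\,ds .
\]

\begin{proposition}\label{prop:p}
The limit $p=\lim_{t\to\infty}p_t$ exists, and $|p_t-p|\le Ct^{1-\alpha}$ for $t\ge1$, locally uniformly. On each compact convex subset of $\R^3$, the function
\[
(\theta,\nu,\eps)\mapsto e^{\eps}p(\theta-\eps,\nu)+C(\nu^2+\eps^2)
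\]
is convex if $C$ is large.
\end{proposition}

Call $w$ \emph{regular} if $p$ is $C^\infty$ in a neighbourhood of $w$. Let $\Sigma$ be the closed set of the remaining points, and let $\Sigma_\nu=\{\theta:(\theta,\nu)\in\Sigma\}$. Fix exponents
\begin{equation}\label{exponents}
\beta_1,\beta_2\in(1/2,1],\qquad \beta_1+\beta_2<\alpha,
\end{equation}
and a constant $F\ge1$. With $e_1,e_2$ the coordinate vectors, we say that $w$ is \emph{flat at scale} $\ell\ge1$ if
\begin{equation}\label{flat}
p(w+\ell^{-\beta_i}e_i)+p(w-\ell^{-\beta_i}e_i)-2p(w)\le F/\ell,\qquad i=1,2 .
\end{equation}
A regular point is flat at all scales for some $F$. Our first theorem gives the converse.

\begin{theorem}\label{thm:reg}
(i) If $w$ is flat at all scales, for some $F$ and some exponents \eqref{exponents}, then $w$ is regular.

(ii) On compact sets of regular points, $\partial_\theta^2p>0$ and $\|p_t-p\|_{C^k}=O(t^{1-\alpha+\eps})$ for all $k$ and all $\eps>0$.

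(iii) $\Sigma$ has Hausdorff dimension at most $2/\alpha$. For almost every $\nu$, the set $\Sigma_\nu$ has dimension at most $2/\alpha-1<1$.

(iv) If $\alpha>3/2$, then for every $\nu$ the set $\Sigma_\nu$ has dimension at most $(2-\alpha)/(\alpha-1)<1$.
\end{theorem}

\subsection{Precise Large Deviations}\label{sec:LD}

Fix $\nu$. Write $\eta(\theta)=p(\theta,\nu)$, and let primes denote derivatives in $\theta$. The Legendre transforms
\[
I(x)=\sup_\theta\{\theta x-\eta(\theta)\},\qquad I_t(x)=\sup_\theta\{\theta x-p_t(\theta,\nu)\}
\]
are finite for $x\geq0$, because $\varphi$ is bounded above and below. A level $x$ is \emph{regular} if $x=\eta'(\theta^*)$ with $\theta^*\notin\Sigma_\nu$. The regular levels form an open set. For such a level we put $m=\partial_\nu p(\theta^*,\nu)$ and define $\theta_t$ by $p_t'(\theta_t)=x$.

To define the coefficients, let $U$ be standard normal, let $\sigma^2=p_t''(\theta_t)$, and consider the formal power series
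\[
\mathcal P(\tau)=\exp\Big(\sum_{j\ge3}\frac{p_t^{(j)}(\theta_t)}{j!}\Big(\frac{iU}{\sigma}\Big)^j\tau^{j-2}\Big),\qquad
\mathcal P^+(\tau)=\frac{1-e^{-\theta_t}}{1-e^{-\theta_t-i\tau U/\sigma}}\,\mathcal P(\tau).
\]
Let $c_k$ and $c_k^+$ be the expectations of their coefficients of $\tau^{2k}$. By Theorem \ref{thm:reg}(ii), $c_k$ converges as $t\to\infty$, and so does $c_k^+$ if $\theta^*>0$.

\begin{theorem}\label{thm:LD}
Let $k_0\in\mathbb N$ and $\eps>0$. The following hold as $t\to\infty$, uniformly for $x$ in a compact set of regular levels with $tx\in\mathbb N$.

(i) We have
\[
\PP(N_t=tx)=e^{-tI_t(x)}\sqrt{\frac{I_t''(x)}{2\pi t}}\Big(1+\sum_{k=1}^{k_0-1}\frac{c_k}{t^k}+O(t^{-k_0})\Big).
\]

(ii) If $\theta^*>0$ on the compact set, then
\[
\PP(N_t\ge tx)=e^{-tI_t(x)}\sqrt{\frac{I_t''(x)}{2\pi t}}\,\frac1{1-e^{-\theta_t}}\Big(1+\sum_{k=1}^{k_0-1}\frac{c^+_k}{t^k}+O(t^{-k_0})\Big).
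\]

(iii) Both $\theta_t-\theta^*$ and $I_t''(x)-I''(x)$ are $O(t^{1-\alpha+\eps})$, and
\[
tI_t(x)=tI(x)+xm\int_0^tH(s)\,ds+O\big(t^{(3-2\alpha)_++\eps}\big).
\]
\end{theorem}

For $\alpha>3/2$ the regular levels can be read off from $I$, and the asymptotics take a closed form.

\begin{theorem}\label{thm:BR}
Let $\alpha>3/2$ and $\nu\in\R$. A level $x>0$ is regular if and only if there are $\theta^*\in\R$ and $c_0>0$ with
\begin{equation}\label{curv}
I(x+y)\ge I(x)+\theta^*y+c_0y^2\qquad\text{for all small }|y|.
\end{equation}
In particular, $x$ is regular whenever $I''(x)$ exists and is positive. There is a positive continuous function $\psi$ on $\R\setminus\Sigma_\nu$ such that, for regular $x$, some $c>0$, and $t\to\infty$ with $tx\in\mathbb N$,
\begin{equation}\label{BRformula}
\PP(N_t=tx)=\exp\Big(-tI(x)-xm\int_0^tH(s)\,ds\Big)\sqrt{\frac{I''(x)}{2\pi t}}\,\big(\psi(\theta^*)+O(t^{-c})\big).
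\end{equation}
If $\theta^*>0$, the same formula holds for $\PP(N_t\ge tx)$ with the additional factor $(1-e^{-\theta^*})^{-1}$.
\end{theorem}

\begin{remark}
A formula containing the factor $\sqrt{I''(x)}$ can hold only where $I''(x)>0$, so the range of levels in Theorem \ref{thm:BR} is the largest possible. For general $\alpha$, suppose that $\Sigma_\nu$ is a null set, as it is for almost every $\nu$. Then almost every $x$ with $I''(x)>0$ is regular, because the monotone function $I'$ maps the other such $x$ into $\Sigma_\nu$.
\end{remark}

\begin{remark}
Some questions are left open. For $\alpha\le3/2$, we identify only two terms of $tI_t(x)$, and we do not exclude a null set of baselines for which $\Sigma_\nu$ is large. We do not show that the dimension bounds are attained, and unbounded links are not covered.
\end{remark}

The proofs rest on three estimates. Let $\PP^w_t$ be the law of the process on $(0,t]$ tilted by $e^{\theta N_t}$, and let $\E_t^w$ be its expectation. We write $O(t^{-\infty})$ for a quantity that is $O(t^{-k})$ for every $k$. All estimates are uniform for $w$ in compact sets. The first replaces mod-$\phi$ convergence by an approximation on a slowly shrinking complex neighbourhood.

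\begin{proposition}\label{prop:W}
Let $\eps\in(0,1)$, and let $t$ be large, depending on $\eps,F,\beta_1,\beta_2$. Suppose that $w$ is flat at all scales in $[1,t^\eps]$. Then there is a holomorphic function $W$ on $\{\zeta\in\mathbb C^2:|\zeta_1|,|\zeta_2|<t^{-\eps}\}$, with $W(0)=0$ and $|W|\le Ct$, such that
\[
K_t(w+\zeta)-K_t(w)=W(\zeta)+O(t^{-\infty}),\qquad \E_t^w[e^{i\vartheta N_t}]=e^{W(i\vartheta,0)}+O(t^{-\infty}),
\]
for real $\zeta$ in this domain and real $|\vartheta|<t^{-\eps}$.
\end{proposition}

The second controls the remaining frequencies.

\begin{lemma}\label{lem:fourier}
Let $\kappa_0=(\alpha-1)/12$. Then $\E_t^w[e^{i\vartheta N_t}]=O(t^{-\infty})$ uniformly for $t^{-\kappa_0}\le|\vartheta|\le\pi$.
\end{lemma}

The third identifies the effect of the two ends of the time interval.

\begin{proposition}\label{prop:bdry}
Let $(\rho,m)=\nabla p(w)$ and $\mathcal E(t)=K_t(w)-tp(w)+\rho m\int_0^tH$. On compact sets of regular points, $\mathcal E(t)=O(t^{(3-2\alpha)_++\eps})$ for every $\eps>0$. If $\alpha>3/2$, then $\mathcal E(t)=\log\psi(w)+O(t^{-c})$ for some $c>0$ and a positive continuous function $\psi$.
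\end{proposition}

\subsection{Precise Moderate Deviations and Fluctuations}\label{sec:MD}

Under the contraction condition of \cite{BM}, all levels near the mean are regular, for every baseline and every $\alpha$.

\begin{theorem}\label{thm:MD}
If $\sup_\R|\varphi'|\,\Vert h\Vert_{L^1}<1$, then $(0,\nu)$ is regular for every $\nu$. Whenever $(0,\nu)$ is regular, put $tx_t=\E[N_t]+y\sqrt{\operatorname{Var}N_t}$. Then, for $1\ll y\ll\sqrt t$,
\[
\PP(N_t\ge tx_t)=\frac{1+o(1)}{y\sqrt{2\pi}}\,e^{-tI_t(x_t)} .
\]
For $0\le y=o(t^{1/6})$, this probability equals $(1+o(1))\int_y^\infty(2\pi)^{-1/2}e^{-s^2/2}ds$.
\end{theorem}

\section{An Illustration}\label{sec:ex}

Take $h(t)=h_0(1+t)^{-\alpha}$ with $h_0>0$ and $3/2<\alpha<2$. Take $\varphi(z)=\varphi_0+\varphi_1/(1+e^{-z})$ with $\varphi_0,\varphi_1>0$. At every level with $I''(x)>0$ and $I'(x)>0$, Theorem \ref{thm:BR} gives, along $tx\in\mathbb N$,
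\[
\PP(N_t\ge tx)\sim\frac{C(x)}{\sqrt t}\exp\Big(-tI(x)-\frac{h_0\,x\,m}{(\alpha-1)(2-\alpha)}\,t^{2-\alpha}\Big).
\]
Here $m>0$. Indeed, in the notation of Section \ref{sec:apriori}, the tilted intensity at time $s$ is
\[
e^{\theta}\varphi(z_s)\,Z(s,u+h(\cdot-s))/Z(s,u),
\]
where $u$ is the input generated by the past. For $\theta>0$ the ratio is at least one, by the monotone thinning coupling. Hence
\[
\partial_\nu K_t=\E_t^w\int_0^t\frac{\varphi'(z_s)}{\varphi(z_s)}\big(dN_s-\varphi(z_s)ds\big)\ge(e^\theta-1)\,\E_t^w\int_0^t\varphi'(z_s)\,ds\ge ct,
\]
since $\E_t^w|z_s|$ is bounded by Lemma \ref{lem:count}. Thus the classical Bahadur--Rao formula would overestimate this tail by a factor $\exp(ct^{2-\alpha})$.

\section{Appendix: Proofs}\label{sec:proofs}

The parameter $w$ stays in a fixed compact set. Constants $c,C$ may depend on this set, on $\varphi$ and $h$, and on the fixed exponents and $F$, but not on the length scales. Put $g=\log\varphi$. By \eqref{A1}, on some strip around $\R$,
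\begin{equation}\label{cauchy}
|\varphi^{(k)}|+|g^{(k)}|\le C^{k+1}k!,\qquad k\ge0 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:p}}\label{sec:apriori}

Let $d\omega$ be the measure on finite subsets of an interval whose $n$-point part is $ds_1\cdots ds_n/n!$. Fix $t$. For a bounded measurable input $u$ on $(s,t]$, put
\[
z_r=u(r)+\int_{(s,r)}h(r-r')\,dN_{r'},\qquad
\mathcal H=\int_{(s,t]}(\theta+g(z_r))\,dN_r-\int_s^t\varphi(z_r)\,dr .
\]
Let $Z(s,u)=\int e^{\mathcal H}d\omega$ and $\PP^{s,u}=e^{\mathcal H}d\omega/Z(s,u)$. When $s=0$ and $u=\nu$, we write $\mathcal H_t(w)$ for $\mathcal H$. The likelihood formula for point processes gives $Z(0,\nu)=e^{K_t(w)}$ and $\PP^{0,\nu}=\PP_t^w$. Given the points up to time $r$, the later points have law $\PP^{r,u'}$, where $u'$ is the updated input.

\begin{lemma}\label{lem:count}
Uniformly in $s,t,u$ and intervals $J\subset(s,t]$,
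\[
\PP^{s,u}(N(J)=n\mid\text{the points before }J)\le e^{C|J|}(C|J|)^n/n! .
\]
Moreover $\E^{s,u}[N(J)]\ge c$ if $|J|=1$.
\end{lemma}

\begin{proof}
For $\kappa\ge1$, let $D_0\geq0$ be the supremum of $\E^{s,u}[N(J)]-\kappa|J|$ over $s,u,J$. It is finite for fixed $t$, because $\varphi$ and $g$ are bounded.

Let $v$ be the input created by $n$ points before time $s$. Adding $v$ to $u$ changes $\mathcal H$ by at most $C\int f\,(dN+dr)$, where $f(r)=\min\{1,n(1+r-s)^{-\alpha}\}$. Since $f$ decreases and $f\le1$, we have $\E^{s,u}\int f\,dN\le\kappa\int f+D_0$ for every input $u$. Jensen's inequality, applied in both directions, gives
\begin{equation}\label{ratio}
|\log Z(s,u+v)-\log Z(s,u)|\le C_1(\kappa n^{1/\alpha}+D_0),
\end{equation}
with $C_1$ independent of $\kappa$. Comparing $n$ points in $J$ with none, we get
\begin{equation}\label{compare}
\PP^{s,u}(N(J)=n\mid\text{past})\le e^{C|J|}\frac{(C|J|)^n}{n!}\,e^{C_1(\kappa n^{1/\alpha}+D_0)} .
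\end{equation}
Hence, with $C_2$ independent of $\kappa$,
\[
\E^{s,u}\exp\big((2C_1+1)N(J)-C_1\kappa N(J)^{1/\alpha}\big)\le e^{C_2|J|+C_1D_0}.
\]
Since $C_1\kappa n^{1/\alpha}\le n+C(\kappa)$, Jensen's inequality yields
\[
2C_1\E^{s,u}[N(J)]\le C_2|J|+C_1D_0+C(\kappa).
\]
Choosing $\kappa\ge C_2/(2C_1)$ gives $D_0\le D_0/2+C$. So $D_0$ is bounded independently of $t$.

Now \eqref{ratio} shows that one extra point changes $Z$ by a bounded factor. The last factor in \eqref{compare} can therefore be replaced by $C^n$. Likewise, one point in a unit interval is at least $c$ times as likely as none.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
The energy $\mathcal H$ of $(0,t+s]$ differs from the sum of the energies of $(0,t]$ and $(t,t+s]$, each with input $\nu$, by a term bounded by
\[
C\int_{(t,t+s]}\int_{(0,t]}|h(r-r')|\,dN_{r'}(dN_r+dr).
\]
By Jensen's inequality, $K_{t+s}-K_t-K_s$ lies between the means of that term under the product law and under the joint law. By Lemma \ref{lem:count}, both means are $O((1+s\wedge t)^{2-\alpha})$. Iterating gives the limit and the rate.

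After a change of time scale,
\[
K_{e^\eps t}(\theta-\eps,\nu)=\log\int\exp\Big(\theta N_t+\int_0^tg(z^\eps_s)\,dN_s-e^\eps\int_0^t\varphi(z^\eps_s)\,ds\Big)d\omega,
\]
where $z^\eps$ is formed with the kernel $h(e^\eps\,\cdot)$. The Hessian in $(\theta,\nu,\eps)$ is a covariance matrix plus the mean Hessian of the exponent. The $\theta$ row of the latter vanishes. Its other entries are $O(t)$, by \eqref{A2} and Lemma \ref{lem:count}. Divide by $t$ and let $t\to\infty$.
\end{proof}

\subsection{Concentration on one interval}

Fix $\gamma\in(0,\alpha-\beta_1-\beta_2]$, and put $a=\beta_1+\gamma/4$ and $b=\beta_2+\gamma/4$. Then $\gamma<1$, $a,b\ge1/2+\gamma/4$ and $a+b\le\alpha-\gamma/2$. For large $t$ set
\[
q=\frac{\log t}{\sqrt{\log\log t}},\qquad \ell_0\in[q^{1-\gamma/4},2q^{1-\gamma/4}],\qquad \Lambda=q/\ell_0,\qquad \eps_0=\ell_0^{-\gamma/2}.
\]
The freedom in $\ell_0$ lets us make it divide any given length larger than $q$. We have
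\begin{equation}\label{params}
e^{Cq}=t^{o(1)},\quad \Lambda\eps_0\le q^{-\gamma/8},\quad q^{1/2}\le\ell_0^{a\wedge b},\quad q\le\ell_0^\alpha,\quad q^{1+3\gamma/8}\le q/\eps_0\le q^2 .
\end{equation}

Divide the line into \emph{cells} of length $\ell_0$. From now on, the intervals $J,T$ are unions of cells. A configuration is \emph{admissible} if no cell has more than $q$ points. By Lemma \ref{lem:count}, a cell violates this with conditional tilted probability at most $(C/\Lambda)^q=O(t^{-\infty})$. All bounds below concern admissible configurations.

Write $p=p(w)$. Let $\rho$ be a subgradient of $p(\cdot,\nu)$ at $\theta$. Let $m$ be a subgradient at $\nu$ of the convex function $\nu'\mapsto p(\theta,\nu')+C(\nu'-\nu)^2$. Flatness at all scales up to $\ell$ implies
\begin{equation}\label{flat2}
\ell\,[\,p(w+\zeta e_i)-p-\zeta\rho_i\,]\le C(1+\zeta^2\ell^{2\beta_i}),\qquad|\zeta|\le1,\quad(\rho_1,\rho_2)=(\rho,m).
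\end{equation}
Indeed, the bracket is at most the second difference with step $|\zeta|$, plus $C\zeta^2$. For $|\zeta|\ge\ell^{-\beta_i}$, use \eqref{flat} at scale $|\zeta|^{-1/\beta_i}$ together with $1/\beta_i\le2$. For smaller $|\zeta|$, use that second differences of a convex function increase with the step.

We now replace everything outside an interval $J$ by its expected effect. Put
\[
dS=dN-\rho\,ds,\qquad\xi_J(s)=\int_{J\cap(-\infty,s)}h(s-r)\,dS_r,\qquad z^J=\nu+\rho H(0)+\xi_J .
\]
The \emph{centred energy}, its response to an extra input $v$, and the linear part of that response are
\begin{align*}
E_J&=\int_J\big(\theta+mH(0)+g(z^J)\big)dN-\int_J\big(\varphi(z^J)+m\xi_J+p+\rho mH(0)\big)ds,\\
R_J(v)&=\int_J\big(g(z^J+v)-g(z^J)\big)dN-\int_J\big(\varphi(z^J+v)-\varphi(z^J)+mv\big)ds,\\
dM^J&=g'(z^J)\,dN-(\varphi'(z^J)+m)\,ds .
\end{align*}
They depend only on the points in $J$. If $T$ is the union of consecutive intervals $J_1,\dots,J_n$, then
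\begin{equation}\label{split}
E_T+R_T(v)=\sum_k\Big[E_{J_k}+R_{J_k}\Big(v+\sum_{j<k}\xi_{J_j}\Big)\Big].
\end{equation}
If $T=(0,s]$, then $\int_T\xi_T=\int_T(H(0)-H(s-r))\,dS_r$, and substitution gives
\begin{equation}\label{true}
\begin{split}
\mathcal H_s(w+\zeta)={}&s(p+\rho\zeta_1+m\zeta_2)-\rho m\int_0^sH\\
&+E_T+R_T(\zeta_2-\rho H)+\int_T\big(\zeta_1-mH(s-r)\big)dS_r .
\end{split}
\end{equation}

Let $\mathcal Z_J$ be the integral of $e^{E_J}d\omega$ over admissible configurations in $J$, and let $\mu_J$ be the corresponding probability measure. Put $S_J=\int_JdS$, $M_J=\int_JdM^J$ and
\[
Y_J=q+\max_{J'}\Big(\frac{S_{J'}^2}{|J'|^{2a}}+\frac{M_{J'}^2}{|J'|^{2b}}\Big),
\]
where $J'$ runs over the initial and final segments of $J$. On an initial segment, $dM^{J'}=dM^J$. A single cell contributes $O(q)$ to either integral. So by \eqref{params}, the integral of $dS$ over an initial or final piece of any real length $r$ is at most $C\sqrt{Y_J}(r+\ell_0)^a$ in modulus. For $dM^J$ and initial pieces, the bound is $C\sqrt{Y_J}(r+\ell_0)^b$.

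An input $v$ has \emph{size} $A$ on $J$ if the integral of $|v|$ over the first cell is $O(q)$ and
\[
|v^{(i)}|\le A\sigma^{a-\alpha-i},\qquad i=0,1,
\]
at distance $\sigma\ge\ell_0$ from the left end of $J$. The condition on the first cell holds for bounded inputs. It also holds for any sum of the $\xi_{J'}$ over disjoint earlier intervals $J'$. We call $v$ \emph{slow of size} $A$ if $|v^{(i)}|\le A|J|^{a-\alpha-i}$ on all of $J$, for $i=0,1$. This implies the displayed bound.

\begin{lemma}\label{lem:int}
(i) At distance $\sigma\ge\ell_0$ to the right of $J$,
\[
|\xi_J^{(i)}|\le C\sqrt{Y_J}\,\sigma^{-\alpha-i}(\sigma\wedge|J|)^a,\qquad i=0,1.
\]

(ii) If $v$ has size $A$ and $\zeta\in[-1,1]$, then
\[
|R_J(v+\zeta)-\zeta M_J|\le C\big(q+\eps_0(A^2+Y_J)+\Lambda\zeta^2|J|\big).
\]

(iii) If $v$ has size $A$ and $\tilde v$ is slow of size $\tilde A$, then
\[
|R_J(v+\tilde v)-R_J(v)|\le C|J|^{-\gamma/2}\tilde A\big(\sqrt{Y_J}+A+\tilde A\big).
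\]
Here $\tilde v$ may have a small imaginary part.
\end{lemma}

\begin{proof}
(i) Let $S(r)$ be the integral of $dS$ over the last $r$ units of $J$. Then
\[
\xi_J=h(\sigma+|J|)S(|J|)-\int_0^{|J|}h'(\sigma+r)S(r)\,dr .
\]
Apply \eqref{A2} and $a<\alpha$ to this formula and to its derivative.

(ii) The first cell contributes $O(q)$, since $g$ and $\varphi$ are bounded. On the rest $J^+$ of $J$, Taylor's formula gives $\int(v+\zeta)\,dM^J+O(\int(v^2+\zeta^2)(dN+ds))$. Integration by parts and admissibility give
\begin{equation}\label{twobounds}
\Big|\int_{J^+}v\,dM^J\Big|\le CA\sqrt{Y_J}\,\ell_0^{a+b-\alpha},\qquad
\int_{J^+}v^2(dN+ds)\le C\Lambda A^2\ell_0^{1+2a-2\alpha}.
\end{equation}
Finally, $a+b-\alpha\le-\gamma/2$, $1+2a-2\alpha\le-\gamma$ and $\Lambda\eps_0\le1$.

(iii) Let $L=|J|$. The difference is $\int\tilde v\,dM^J+O(\int|\tilde v|\min\{1,|v|+|\tilde v|\}(dN+ds))$. The first term is at most $C\tilde A\sqrt{Y_J}L^{a+b-\alpha}$. By Cauchy--Schwarz and \eqref{twobounds}, the second is at most
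\[
C\tilde AL^{a-\alpha}\big(q+\Lambda\eps_0AL^{1/2}+\Lambda\tilde AL^{1+a-\alpha}\big).
\]
Now use $q\le\sqrt{Y_J}L^b$, $a-\alpha+1/2\le-\gamma/2$ and $\Lambda L^{-\gamma/2}\le1$.
\end{proof}

Put $G_{kj}=(1+|k-j|)^{-\alpha}$. For consecutive intervals $J_1,J_2,\dots$ of equal length, write $\xi_j,Y_j,R_j$ for $\xi_{J_j},Y_{J_j},R_{J_j}$. By part (i), $\xi_j$ has size $CG_{kj}\sqrt{Y_j}$ on $J_k$ for $j<k$, and it is slow of that size if $j\le k-2$. We also use $(\sum_jG_{kj}\sqrt{Y_j})^2\le C\sum_jG_{kj}Y_j$.

\begin{lemma}\label{lem:block}
Let $t$ be large and $L\le t$, and suppose that $w$ is flat at all scales in $[1,L]$. Then, whenever $|J|\le L$,
\[
\mu_J(e^{Y_J})\le e^{2q},\qquad|\log\mathcal Z_J|\le Cq .
\]
\end{lemma}

\begin{proof}
Let $y$ be the maximum of $\log\mu_J(e^{Y_J})$ over $|J|\le L$. It is finite by admissibility. Put $\delta=q+\eps_0y$.

Fix $J$ of length $\ell\le L$, and let $T$ consist of $n$ consecutive copies of $J$. By \eqref{split} and Lemma \ref{lem:int}(ii), for $|\zeta|\le1$,
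\begin{equation}\label{concat}
\Big|E_T+R_T(\zeta)-\sum_k(E_{J_k}+\zeta M_{J_k})\Big|\le C\sum_k(q+\eps_0Y_k+\Lambda\zeta^2\ell).
\end{equation}
Let $n\to\infty$ with the cells fixed. Since $H(s)\to0$, the terms of \eqref{true} that contain $H$ explicitly contribute $o(n)$. So the integral of $e^{E_T+R_T(\zeta)}$ over admissible configurations is at most
\[
\exp\big(n\ell[p(w+\zeta e_2)-p-m\zeta]+o(n)\big).
\]
Use \eqref{concat}, take $n$-th roots, and apply \eqref{flat2}. The result is
\begin{equation}\label{upper}
\mathcal Z_J\,\mu_J\big(e^{\zeta M_J-C\eps_0Y_J}\big)\le\exp\big(Cq+C\Lambda\zeta^2\ell^{2\beta_2}\big).
\end{equation}
This extends to $|\zeta|>1$, by the case $\zeta=0$ and the bound $|M_J|\le C\Lambda\ell$. Tilting by $\zeta S_T=\zeta\sum_kS_{J_k}$ instead gives \eqref{upper} with $S_J,\beta_1$ in place of $M_J,\beta_2$.

In the other direction, the tilted probability of admissibility on $T$ is at least $(1-t^{-2})^{n\ell/\ell_0}\ge2^{-n}$. So \eqref{true} and \eqref{concat} with $\zeta=0$ give $\mathcal Z_J\,\mu_J(e^{C\eps_0Y_J})\ge e^{-Cq}$. Since $C\eps_0\le1$, Jensen's inequality and \eqref{upper} show that
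\begin{equation}\label{Zbound}
|\log\mathcal Z_J|\le C\delta .
\end{equation}
By Cauchy--Schwarz, \eqref{upper} then gives $\log\mu_J(e^{\zeta M_J})\le C\delta+C\Lambda\zeta^2\ell^{2\beta_2}$ for all real $\zeta$, and similarly for $S_J$. Integrate these bounds against a Gaussian density in $\zeta$. With $U_J=S_J^2/|J|^{2\beta_1}+M_J^2/|J|^{2\beta_2}$, we obtain
\[
\mu_J\big(e^{cU_J/\Lambda}\big)\le e^{C\delta}.
\]

Now let $J'$ be a proper initial or final segment of $J$, and let $J''=J\setminus J'$. By \eqref{split}, Lemma \ref{lem:int} and \eqref{Zbound}, the density of $\mu_J$ with respect to $\mu_{J'}\otimes\mu_{J''}$ is at most $\exp(C\delta+C\eps_0(Y_{J'}+Y_{J''}))$. Cauchy--Schwarz gives $\mu_J(e^{cU_{J'}/\Lambda})\le e^{C\delta}$, with a smaller $c$.

Since $Y_J-q\le\eps_0\max_{J'}U_{J'}$, summing over the at most $2L$ segments yields
\[
\mu_J\big(e^{c(Y_J-q)/(\Lambda\eps_0)}\big)\le2Le^{C\delta}.
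\]
The coefficient $c/(\Lambda\eps_0)$ exceeds one. Jensen's inequality therefore gives
\[
y\le q+C\Lambda\eps_0\big(q+\eps_0y+\log(2t)\big).
\]
By \eqref{params} the last term is $o(q)+o(y)$. Hence $y\le2q$, and \eqref{Zbound} completes the proof.
\end{proof}

\subsection{A polymer expansion}

Let $(\Omega_i,\pi_i)$, $1\le i\le n$, be probability spaces. Let $\Phi=\sum_{i=1}^{n+1}\Phi_i(\omega_{i-1},\omega_i)$ be real, with $|\Phi_i|\le y$ and $y\ge1$. The first and last terms depend on one variable only. Let $\Psi=\sum_X\Psi_X$, where $X$ runs over nonempty subsets of $\{1,\dots,n\}$ and $\Psi_X$ is a bounded complex function of $(\omega_i)_{i\in X}$. Put
\[
\Xi(\Phi,\Psi)=\int e^{\Phi+\Psi}\prod_id\pi_i,\qquad \|\Psi\|=\max_i\sum_{X\ni i}D^{|X|}\|\Psi_X\|_\infty,\qquad D=e^{C_*y}.
\]

\begin{lemma}\label{lem:polymer}
There is a universal $C_*$ such that $\Xi(\Phi,\Psi)\ne0$ whenever $\|\Psi\|\le1$. If $\|\Psi\|\le1/2$ and $f$ depends only on $(\omega_i)_{i\in X}$, then
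\[
\langle f\rangle_\Psi:=\Xi(\Phi,\Psi)^{-1}\int fe^{\Phi+\Psi}\prod_id\pi_i\quad\text{satisfies}\quad|\langle f\rangle_\Psi|\le4D^{|X|}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
For $\Psi=0$ the variables form a Markov chain whose transition densities lie in $[\delta,1/\delta]$, where $\delta=e^{-4y}$. By Doeblin's argument, for $i<j$ the conditional density of $\omega_j$ given $\omega_i$, relative to its marginal law, is $1+r_{ij}$ with $|r_{ij}|\le\delta^{-2}(1-\delta)^{j-i-1}$.

Expand $e^\Psi=\prod_X(1+(e^{\Psi_X}-1))$. For each resulting family of sets, the joint law on their union is the product of the marginals times $\prod(1+r_{ij})$, taken over consecutive points $i<j$ of the union. Expand this product too, and call each chosen pair a link. Group the sets and links into connected components, called polymers. The support of a polymer is the union of its sets and of the integer intervals $[i,j]$ of its links. The integrals factorize. So $\Xi(\Phi,\Psi)/\Xi(\Phi,0)$ is a sum, over collections of polymers with disjoint supports, of products of polymer weights.

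By the theorem of Koteck\'y and Preiss \cite{KP}, this sum is nonzero if, for some $\tau>0$ and every $i$,
\begin{equation}\label{KP}
\sum_{\text{polymers }P:\ i\in\operatorname{supp}P}|\text{weight}(P)|\,e^{\tau|\operatorname{supp}P|}\le\tau .
\end{equation}
Take $\tau=\delta/4$. Assign each link to one set containing its left end. A polymer is then a connected family of decorated sets $\hat X$, each being a set $X$ with at most one link starting at each of its points. Give $\hat X$ the weight $u(\hat X)=2\|\Psi_X\|_\infty\prod\|r_{ij}\|_\infty$, and identify it with its support. Put
\[
B=\sum_{l\ge1}l\,\delta^{-2}(1-\delta)^{l-1}e^{2\tau l}\le C\delta^{-4}.
\]
A site in $\hat X$ lies in $X$ or under one of its links. Therefore, if $C_*$ is large,
\[
\sum_{\hat X\ni i}u(\hat X)e^{2\tau|\hat X|}\le(1+B)\max_j\sum_{X\ni j}2\|\Psi_X\|_\infty(2+2B)^{|X|}\le\frac{4(1+B)^2}{D}\le\tau .
\]
Bound connected families by spanning trees. Induction on the depth shows that the trees rooted at $\hat X$, with weight $u\,e^{\tau|\cdot|}$ at each vertex, have total weight at most $u(\hat X)e^{2\tau|\hat X|}$. This proves \eqref{KP}.

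For the second claim, add $\log(1+zf)$ to $\Psi_X$. The first claim gives $1+z\langle f\rangle_\Psi\ne0$ for $|z|\le(4D^{|X|}\|f\|_\infty)^{-1}$.
\end{proof}

We produce the terms $\Psi_X$ by inclusion--exclusion. For a functional $R$ of the input,
\begin{equation}\label{IE}
R\Big(v+\sum_jv_j\Big)=\sum_X\Delta_X,\qquad\Delta_X=\sum_{X'\subset X}(-1)^{|X\setminus X'|}R\Big(v+\sum_{j\in X'}v_j\Big).
\end{equation}
Each $\Delta_X$ is the integral of a mixed derivative over a unit cube. Suppose that $R$ is $R_J$, or the energy $\mathcal H$ of $J$. Then \eqref{cauchy} gives, for $X\ne\emptyset$ and inputs with small imaginary parts,
\begin{equation}\label{IEbound}
|\Delta_X|\le\Lambda|J|\,|X|!\prod_{j\in X}\big(C\|v_j\|_\infty\big).
\end{equation}

\subsection{Proof of Proposition \ref{prop:W}}\label{sec:W}

Let $C_0=6+4/(\alpha-1)$. Choose $L\in[t^{\eps/(2C_0)},2t^{\eps/(2C_0)}]$ dividing $t$, and $\ell_0$ dividing $L$. Then $L^{C_0}\le t^\eps$, and $e^{Cq}=L^{o(1)}$. Split $(0,t]$ into blocks $J_1,\dots,J_n$ of length $L$, and put
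\[
d_k=\min\{k,n+1-k\},\qquad\tau_k=L^4d_k^{1-\alpha},\qquad n_1=\lceil L^{4/(\alpha-1)}\rceil .
\]
Let $|\zeta_1|,|\zeta_2|\le L^{-3}$. By \eqref{split} and \eqref{true}, on admissible configurations $e^{\mathcal H_t(w+\zeta)}d\omega$ is a constant multiple of
\begin{equation}\label{density}
e^{t(\rho\zeta_1+m\zeta_2)}\exp\Big(\sum_k\big[R_k(v_k)+\chi_k\big]\Big)\prod_kd\mu_{J_k}.
\end{equation}
The constant does not depend on $\zeta$, and
\[
v_k=\zeta_2-\rho H+\sum_{j<k}\xi_j,\qquad\chi_k=\int_{J_k}\big(\zeta_1-mH(t-r)\big)dS_r .
\]
On $J_k$, the input $\zeta_2-\rho H$ has size $C(1+L^2k^{1-\alpha})$, and it is slow of this size if $k\geq2$. Also $|\chi_k|\le C\Lambda L(L^{-3}+d_k^{1-\alpha})$.

\medskip\noindent\emph{Step 1: blocks away from the ends are good.}
Let $\zeta$ be real, and let $Q$ be the normalized measure \eqref{density}. The input $v_k$, with or without any one of the $\xi_j$, has a size $A_k$ with
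\[
A_k^2\le C\Big(\tau_k+\sum_jG_{kj}Y_j\Big).
\]
Given the other blocks, the density of block $i$ with respect to $\mu_{J_i}$ is proportional to $e^{\Theta}$, where
\[
\Theta=\chi_i+R_i(v_i)+R_{i+1}(v_{i+1})+\sum_{k\ge i+2}\big[R_k(v_k)-R_k(v_k-\xi_i)\big].
\]
Terms with index above $n$ are omitted. By Lemma \ref{lem:int}(iii), the $k$-th bracket is at most $C\eps_0G_{ik}(Y_i+Y_k+A_k^2)$ in modulus. Use Lemma \ref{lem:int}(ii) for the other two responses. Since $\sum_kG_{ik}G_{kj}\le CG_{ij}$ and $\sum_kG_{ik}\tau_k\le C\tau_i$, we find
\[
|\Theta|\le C\Big(q+\tau_i+\eps_0\sum_jG_{ij}Y_j\Big).
\]
Lemma \ref{lem:block} now gives
\[
Q\big(e^{Y_i/2}\mid\text{the other blocks}\big)\le\exp\Big(C(q+\tau_i)+C\eps_0\sum_{j\ne i}G_{ij}Y_j\Big).
\]
Put $x_i=\log Q(e^{Y_i/2})$. By H\"older's inequality, $x_i\le C(q+\tau_i)+C\eps_0\sum_jG_{ij}x_j$. Considering the maximum of $x_i/(q+\tau_i)$, we conclude that $x_i\le C(q+\tau_i)$.

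Call block $i$ \emph{good} if $Y_i\le q/\eps_0$. If $d_i\ge n_1$, then $\tau_i\le1$, and block $i$ fails to be good with probability at most $e^{Cq-q/(2\eps_0)}=O(t^{-\infty})$. Let $\mathcal G$ be the event that the configuration is admissible and all blocks with $d_i\ge n_1$ are good. We have shown that
\begin{equation}\label{good}
\PP_t^{w+\zeta}(\mathcal G^c)=O(t^{-\infty})\qquad\text{for real }\zeta\text{ with }|\zeta_1|,|\zeta_2|\le L^{-3}.
\end{equation}

\medskip\noindent\emph{Step 2: on $\mathcal G$, the long-range interaction is small.}
Now let $\zeta$ be complex. Call the blocks with $d_i\ge3n_1$ \emph{inner}. Freeze the other blocks, at most $6n_1$ in number, in a configuration $o$ compatible with $\mathcal G$. Good blocks have $Y_j\le q^2$, and all blocks have $Y_j\le L^2$.

If $d_k\ge2n_1$, expand $R_k(v_k)$ by \eqref{IE}, with base input $\xi_{k-1}$. The summands are $\zeta_2-\rho H$, labelled $j=0$, and the $\xi_j$ with $1\le j\le k-2$. They are slow, of sizes $A_{k0}=C$ and
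\[
A_{kj}=CG_{kj}\,q\quad(d_j\ge n_1),\qquad A_{kj}=CG_{kj}L\quad(d_j<n_1).
\]
These sizes sum to $O(q)$. Apply Lemma \ref{lem:int}(iii) if $|X|=1$. If $|X|\ge2$, apply \eqref{IEbound} and $L^{a-\alpha}\le L^{-1/2-\gamma/2}$. In both cases, with $e_{kj}=L^{-\gamma/3}A_{kj}$,
\begin{equation}\label{Dkx}
|\Delta_{k,X}|\le|X|!\prod_{j\in X}e_{kj}.
\end{equation}
If $d_k<2n_1$, expand only in the $\xi_j$ with $j$ inner, and keep everything else in the base input. Then \eqref{IEbound} gives \eqref{Dkx} with $e_{kj}=L^2G_{kj}$, and here $k-j\ge n_1$. Set $e_{kj}=0$ in all other cases. Altogether,
\[
\sum_je_{kj}\le L^{-\gamma/4},\qquad\sum_ke_{kj}\le L^{-\gamma/4}\quad(j\text{ inner}),\qquad\sum_ke_{kj}\le L\quad(j\text{ frozen}).
\]
The term $\Delta_{k,X}$ involves no inner block outside $X\cup\{k-1,k\}$.

We apply Lemma \ref{lem:polymer} to the inner blocks, with $\pi_i$ equal to $\mu_{J_i}$ conditioned on being good. Let $\Phi$ consist of the terms $\Delta_{k,\emptyset}=R_k(\xi_{k-1})$ for which $k$ or $k-1$ is inner. They are real and independent of $\zeta$. By Lemma \ref{lem:int}(ii) they are $O(q)$, so $D=L^{o(1)}$. Let $\Psi$ consist of all other terms that involve an inner block. This includes $\chi_k=O(L^{-1})$ for inner $k$. From \eqref{Dkx},
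\[
\sum_{X\ne\emptyset}D^{|X|}|\Delta_{k,X}|\le2DL^{-\gamma/4},\qquad\sum_{X\ni j}D^{|X|}|\Delta_{k,X}|\le4De_{kj}.
\]
It follows that
\begin{equation}\label{Psismall}
\|\Psi\|\le CD^3L^{-\gamma/4}\le L^{-\gamma/5}.
\end{equation}
The same bounds show that the terms of $\Psi$ depending on $o$ have total weighted norm $\sum D^{|X|}\|\cdot\|_\infty\le n_1L^2$. The terms of the exponent that involve no inner block sum to $O(n_1\Lambda L)$.

\medskip\noindent\emph{Step 3: averaging over the frozen blocks.}
Let $Z_o(\zeta)$ be the integral of $\exp\sum_k[R_k(v_k)+\chi_k]$ over the good inner blocks. By Lemma \ref{lem:polymer} it has no zeros, so $W_o=\log(Z_o(\zeta)/Z_o(0))$ is holomorphic, with $W_o(0)=0$.

Along a linear interpolation of $(\Phi,\Psi)$, the derivative of $\log\Xi$ is the mean of the increment, which the second part of Lemma \ref{lem:polymer} bounds. Interpolating $\Psi$ to zero gives $|W_o|\le Ct$. Interpolating between two frozen configurations gives $|W_o-W_{o'}|\le Cn_1L^2$. By the Schwarz lemma,
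\[
|W_o-W_{o'}|\le1/2\qquad\text{for }|\zeta_1|,|\zeta_2|\le L^{-C_0}.
\]
On this smaller polydisc, any average of the $e^{W_o}$ equals $e^{W_{o'}}$ times a number in $\{|z-1|\le e^{1/2}-1\}$. Consequently
\[
\int_{\mathcal G}e^{\mathcal H_t(w+\zeta)}d\omega=e^{W(\zeta)}\int_{\mathcal G}e^{\mathcal H_t(w)}d\omega,
\]
with $W$ holomorphic, $W(0)=0$ and $|W|\le Ct$. Both assertions follow from \eqref{good}. \qed

\subsection{Proof of Theorem \ref{thm:reg}}

\emph{Flatness propagates.} Let $\beta=\beta_1\wedge\beta_2$ and $\kappa=(\beta-1/2)/2\le1/4$. Suppose that $\ell$ is large and that $w$ is flat at all scales up to $\ell^{1/4}$. Apply Proposition \ref{prop:W} with $t=\ell^{2/(\alpha-1)}$ and $t^\eps=\ell^\kappa$. By Proposition \ref{prop:p} and Cauchy's estimate for $W/t$, the left side of \eqref{flat} is at most
\[
C\ell^{2\kappa-2\beta}+C\ell^{-2}=o(1/\ell).
\]
So there is $\ell_*$ such that flatness at all scales up to $\ell_*$ implies flatness at all scales, with the same $F$.

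Let $w_0$ be flat at all scales with constant $F-1$. By continuity of $p$, all $w$ in a neighbourhood of $w_0$ are flat up to $\ell_*$ with constant $F$. Hence they are flat at all scales.

\medskip\noindent\emph{Proof of (i) and (ii).} We use the interpolation inequality on a ball of radius $r$,
\[
\|\nabla^jf\|_\infty\le C\|f\|_\infty^{1-j/k}\|\nabla^kf\|_\infty^{j/k}+Cr^{-j}\|f\|_\infty,\qquad j<k .
\]
By Lemma \ref{lem:count}, the $k$-th derivatives of $K_t$ are $O(t^k)$. Apply the inequality to $K_t(w+\cdot)-K_t(w)-W$ with $r=t^{-\eps}/2$. For $w$ near $w_0$ this gives
\begin{equation}\label{derivs}
\nabla^jK_t(w)=\nabla^jW(0)+O(t^{-\infty}),\qquad j\ge1 .
\end{equation}
Since $\eps$ is arbitrary, $\|p_t\|_{C^k}\le t^{o(1)}$ near $w_0$, for every $k$. Interpolating this with $|p_{2t}-p_t|\le Ct^{1-\alpha}$ gives $\|p_{2t}-p_t\|_{C^j}=O(t^{1-\alpha+\eps})$ for all $j$ and $\eps>0$. Summation over $t,2t,4t,\dots$ proves (i) and the convergence in (ii).

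At a regular point, the Hessian of the convex function in Proposition \ref{prop:p}, taken at $\eps=0$, has $\theta\theta$ entry $\eta''$ and $\theta\eps$ entry $\eta'-\eta''$. So $\eta''=0$ would force $\eta'=0$. But $\eta'=\lim\E^w_t[N_t]/t\ge c$ by Lemma \ref{lem:count}.

\medskip\noindent\emph{Proof of (iii).} Take $\beta_1=\beta_2=1/s$, where $2/\alpha<s<2$. Locally $P=p+C\nu^2$ is convex, so its Laplacian is a positive measure $\mathfrak m$. Suppose that $\mathfrak m(B(w,r))=O(r^s)$ as $r\to0$. The mean of $P-P(w)$ over the circle of radius $r$ is
\[
\frac1{2\pi}\int_0^r\mathfrak m(B(w,u))\,\frac{du}u=O(r^s).
\]
After subtracting a supporting affine function at $w$, the function $P$ is nonnegative and convex. Its supremum over $B(w,r/2)$ is then $O(r^s)$ as well. So $w$ is flat at all scales, and hence regular.

Therefore $\limsup_{r\to0}r^{-s}\mathfrak m(B(w,r))=\infty$ on $\Sigma$. A set on which a locally finite measure has this property has $s$-dimensional Hausdorff measure zero \cite[Theorem 6.9]{Mattila}. Almost all its slices then have $(s-1)$-dimensional measure zero \cite[Theorem 7.7]{Mattila}. Let $s\downarrow2/\alpha$.

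\medskip\noindent\emph{Proof of (iv).} Take $\beta_2=1$ and $\beta_1\in(1/2,\alpha-1)$. Condition \eqref{flat} holds for $i=2$, because $p$ is locally Lipschitz. Viewing $\eta''$ as a measure, we have
\[
\eta(\theta+r)+\eta(\theta-r)-2\eta(\theta)\le r\,\eta''([\theta-r,\theta+r]).
\]
As above, $\Sigma_\nu$ has Hausdorff measure zero in dimension $1/\beta_1-1$. Let $\beta_1\uparrow\alpha-1$. \qed

\subsection{Proof of Lemma \ref{lem:fourier}}

Use cells as before, with any permitted exponents and with $\ell_0$ dividing $t$. Conditioning on admissibility costs $O(t^{-\infty})$. Select $n=\lfloor t^{3\kappa_0}\rfloor$ cells, with consecutive spacings between $t/(2n)$ and $2t/n$, the last one within $2t/n$ of $t$. Freeze the configuration outside these cells. Let $T_k$ run from the left end of the $k$-th selected cell to the left end of the next one, or to $t$ if $k=n$.

Expand the energy of $T_k$ by \eqref{IE} in the inputs from the selected cells $j<k$. These inputs are at most $Cq((k-j)t/n)^{-\alpha}$. The term $\Delta_{k,X}$ depends on the selected cells in $X\cup\{k\}$. By \eqref{IEbound},
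\[
\sum_k\sum_{X\ne\emptyset}2^{|X|+1}\|\Delta_{k,X}\|_\infty\le C\Lambda q\,t\,(t/n)^{-\alpha}\le1,
\]
because $1-\alpha(1-3\kappa_0)<0$.

The terms with $X=\emptyset$ define a product measure on the selected cells. Each of them oscillates by at most $C(q+q^2\ell_0^{-\alpha})\le Cq$ as the configuration in its cell varies. So each selected cell is empty with probability at least $e^{-Cq}$, and has exactly one point with probability at least $e^{-Cq}$. The characteristic function of its count is therefore bounded by $\varrho=1-e^{-Cq}\vartheta^2$, and we may assume $\varrho\ge1/2$.

Expand the exponential of the remaining terms in a power series, and integrate over the cells that a given summand does not involve. The conditional characteristic function is at most
\[
C\varrho^n\exp\Big(\sum_{k}\sum_{X\neq\emptyset}\varrho^{-|X|-1}\|\Delta_{k,X}\|_\infty\Big)\le C\varrho^n\le C\exp\big(-t^{\kappa_0-o(1)}\big).
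\]
This proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop:bdry}}

At a regular point we may take $\beta_1=\beta_2$ as close to $1/2$, and $\gamma$ as small, as we wish. Choose them with $a=b\ne\alpha-1$, and put $\kappa=(1-\alpha+a)_+$. Lemma \ref{lem:block} applies with $L=t$. For $T=(0,s]$ a union of cells with $s\le t$, formula \eqref{true} gives
\begin{equation}\label{Es}
\begin{gathered}
\mathcal E(s)=\log\mathcal Z_T+\log\mu_T(e^{V_T})+O(t^{-\infty}),\\
V_T=R_T(-\rho H)-m\int_TH(s-r)\,dS_r .
\end{gathered}
\end{equation}
Taylor's formula and integration by parts, as in Lemma \ref{lem:int}(ii), give
\begin{equation}\label{Vbound}
|V_T|\le C\big(q+\sqrt{Y_T}\,s^\kappa+\Lambda s^{2\kappa}\big)\le Y_T+C(q+\Lambda s^{2\kappa}).
\end{equation}
So $|\mathcal E(t)|\le C(q+\Lambda t^{2\kappa})$. Letting $a\downarrow1/2$ proves the first claim.

Now let $\alpha>3/2$, and take $a<\alpha-1$, so that $\kappa=0$. Put $\mathcal D(s)=\mathcal E(2s)-2\mathcal E(s)$. Let $L\in[t^{1/4},5t^{1/4}]$, with $\ell_0$ dividing $L$. We claim that
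\begin{equation}\label{claim}
\mathcal D\text{ oscillates by }O(t^{-c})\text{ over the multiples of }L\text{ in }[t/6,t/2].
\end{equation}
For such a multiple $s$, let $T'=(s,2s]$. By \eqref{split} and \eqref{Es},
\[
\mathcal D(s)=\log(\mu_T\otimes\mu_{T'})\big(e^{R_{T'}(\xi_T)}\big)+\log\mu_{T\cup T'}\big(e^{V_{T\cup T'}}\big)-2\log\mu_T\big(e^{V_T}\big)+O(t^{-\infty}).
\]

Steps 1 and 2 of Section \ref{sec:W} apply to $\mu_T$ and to $\mu_{T\cup T'}$, with $\zeta=0$ and with $\chi_k$ and $-\rho H$ deleted. There are then no boundary terms. We may take $\tau_k=0$ and treat all blocks as inner. So all blocks are good outside an event of probability $O(t^{-\infty})$, and \eqref{Psismall} holds.

Let $f$ be a function of the first and last blocks. The Schwarz lemma for $z\mapsto\langle f\rangle_{z\Psi}$ gives
\[
|\langle f\rangle_\Psi-\langle f\rangle_0|\le CD^2L^{-\gamma/5}\|f\|_\infty .
\]
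For $\Psi=0$, the joint density of the two end blocks is proportional to an iterate of a single kernel with values in $[e^{-Cq},e^{Cq}]$. By Birkhoff's theorem \cite{Birkhoff}, this kernel contracts Hilbert's projective metric by the factor $1-e^{-Cq}$. The number of iterations is of order $t^{3/4}$. So the joint law is within $O(t^{-\infty})$ of the product law formed from the two Perron eigenfunctions. Hence the true law of the two end blocks is within $O(t^{-c})$, in total variation, of a law that does not depend on $s$.

By Lemma \ref{lem:block}, Lemma \ref{lem:int}(ii) and \eqref{Vbound}, each of the three exponentials has mean at least $e^{-Cq}$ and second moment at most $e^{Cq}$. We may therefore restrict to the event that all blocks are good and $Y_T,Y_{T'},Y_{T\cup T'}\le q/\eps_0$. On this event we localize the exponents as follows.
\begin{itemize}
\item In $V_T$ and $V_{T\cup T'}$, keep only the first block of the response and the last block of the integral. Integration by parts bounds the error by $C(qL^{1-\alpha+a}+\Lambda L^{3-2\alpha})$.
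\item In $R_{T'}(\xi_T)$, keep only the response of the first block of $T'$ to the last block of $T$. The error is $O(q^3L^{-\gamma/2})$, by \eqref{twobounds} with $L$ in place of $\ell_0$ and by Lemma \ref{lem:int}(iii).
\end{itemize}
The retained expressions are $O(q)$, and they are fixed functions of the end blocks. Since $e^{Cq}=t^{o(1)}$, this proves \eqref{claim}.

It remains to remove the restriction to multiples. We have
\[
\frac{d}{ds}\E[e^{\theta N_s}]=(e^\theta-1)\E[\lambda_se^{\theta N_s}],
\]
so $\mathcal D$ is Lipschitz. Let $s,s'\in[t/6,t/3]$. Choose $L_1\in[t^{1/4},2t^{1/4}]$ dividing $s'$, and a multiple $s''$ of $L_1$ with $s''-s\in[2t^{1/4},4t^{1/4}]$. Then choose $L_2$ dividing $s$ with $|L_2-(s''-s)|\le Ct^{-1/2}$. Two uses of \eqref{claim} show that $\mathcal D(s')$, $\mathcal D(s'')$, $\mathcal D(s+L_2)$ and $\mathcal D(s)$ differ by $O(t^{-c})$.

Summing over dyadic ranges gives $\mathcal D(s)=\mathcal D_\infty+O(s^{-c})$. Since $\mathcal E(s)/s\to0$,
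\[
\mathcal E(s)=-\sum_{k\ge0}2^{-k-1}\mathcal D(2^ks)=-\mathcal D_\infty+O(s^{-c}).
\]
The convergence is locally uniform in $w$, so $\psi=e^{-\mathcal D_\infty}$ is continuous. \qed

\subsection{Proofs of the Remaining Results in Section \ref{sec:LD}}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
By Theorem \ref{thm:reg}(ii), for large $t$ the saddlepoint $\theta_t$ exists and $\theta_t-\theta^*=O(t^{1-\alpha+\eps})$. The same rate holds for $I_t''(x)=1/p_t''(\theta_t)$. With $w=(\theta_t,\nu)$, Fourier inversion gives
\[
\PP(N_t=tx)=\frac{e^{-tI_t(x)}}{2\pi}\int_{-\pi}^\pi e^{-i\vartheta tx}\,\E_t^w[e^{i\vartheta N_t}]\,d\vartheta .
\]
For $\PP(N_t\ge tx)$, the integrand has the extra factor $(1-e^{-\theta_t-i\vartheta})^{-1}$.

By Lemma \ref{lem:fourier} we may restrict to $|\vartheta|\le t^{-\kappa_0}$. Apply Proposition \ref{prop:W} with $\kappa_0/2$ in place of $\eps$. By Cauchy's estimates and \eqref{derivs}, for every $k$,
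\[
W(i\vartheta,0)-i\vartheta tx=t\sum_{j=2}^kp_t^{(j)}(\theta_t)\frac{(i\vartheta)^j}{j!}+O\big(t^{1-(k+1)\kappa_0/2}\big).
\]
Take $k$ large. The derivatives $p_t^{(j)}(\theta_t)$ are bounded and $p_t''(\theta_t)\ge c$. So the real part of the sum, with its factor $t$, is at most $-ct\vartheta^2$, and we may restrict further to $|\vartheta|\le t^{-1/2}\log t$. Substitute $\vartheta=\tau U/\sigma$ with $\tau=t^{-1/2}$, and expand in $\tau$ up to order $2k_0$. The odd powers integrate to zero, and the remainder is $O(\tau^{2k_0})$ against the Gaussian density. This gives (i) and (ii).

Finally, $tI_t(x)=t\theta^*x-K_t(\theta^*,\nu)+O(t(\theta_t-\theta^*)^2)$, and $\rho=x$ at $\theta^*$. Thus
\begin{equation}\label{It}
tI_t(x)=tI(x)+xm\int_0^tH-\mathcal E(t)+O(t^{3-2\alpha+2\eps}),
\end{equation}
and (iii) follows from Proposition \ref{prop:bdry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BR}]
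At a regular level $I''=1/\eta''>0$, so \eqref{curv} holds. Conversely, \eqref{curv} and convex duality give
\[
\eta(\theta^*+r)\le\eta(\theta^*)+rx+r^2/(4c_0)\qquad\text{for small }|r|.
\]
So $(\theta^*,\nu)$ is flat at all scales, with $\beta_2=1$ and $\beta_1\in(1/2,\alpha-1)$. It is regular by Theorem \ref{thm:reg}(i), and $x=\eta'(\theta^*)$. The asymptotic formulas follow from Theorem \ref{thm:LD} with $k_0=1$, from \eqref{It}, and from Proposition \ref{prop:bdry}.
\end{proof}

\subsection{Proofs of the Results in Section \ref{sec:MD}}

\begin{proof}[Proof of Theorem \ref{thm:MD}]
Let $\kappa=\sup_\R|\varphi'|\,\Vert h\Vert_{L^1}<1$. We use the coupling of \cite{BM}, as is also done in \cite{WZ}. Take two processes whose histories differ by one point, and construct them by thinning the same Poisson measure. The expected number $n_*$ of later discrepancies before time $t$ satisfies $n_*\le\kappa(1+n_*)$.

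Hence the Doob martingale of $N_t$ is a stochastic integral against $dN_s-\lambda_sds$ with integrand bounded by $1/(1-\kappa)$. As $\lambda_s$ is bounded, the exponential martingale gives
\[
\log\E\big[e^{r(N_t-\E N_t)}\big]\le Ctr^2,\qquad|r|\le1 .
\]
Thus $\eta(r)+\eta(-r)\le Cr^2$. Since also $p(0,\cdot)=0$, the point $(0,\nu)$ is flat at all scales, and so it is regular.

Now suppose that $(0,\nu)$ is regular. Theorem \ref{thm:LD}(i) holds uniformly on a neighbourhood of $\eta'(0)$. By Chernoff's bound and the convexity of $I_t$, the levels above that neighbourhood have total probability at most $e^{-tI_t(x_t)-ct}$.

For $1\ll y\ll\sqrt t$ we have $I_t'(x_t)\sim y/\sqrt{t\eta''(0)}\to0$, and
\[
0\le tI_t(x_t+j/t)-tI_t(x_t)-jI_t'(x_t)\le Cj^2/t
\]
within the neighbourhood. Since $1/I_t'(x_t)=o(\sqrt t)$, the point probabilities sum to
\[
(1+o(1))\sqrt{\frac{I_t''(x_t)}{2\pi t}}\;\frac{e^{-tI_t(x_t)}}{I_t'(x_t)}=\frac{1+o(1)}{y\sqrt{2\pi}}\,e^{-tI_t(x_t)} .
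\]
The last statement follows from $tI_t(x_t)=y^2/2+O(y^3/\sqrt t)$ when $y\to\infty$, and from a Riemann sum when $y$ is bounded.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BJM} E. Bacry, T. Jaisson and J.-F. Muzy. Estimation of slowly decreasing Hawkes kernels: application to high frequency order book modelling. arXiv:1412.7096.

\bibitem{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{Birkhoff} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem{BT} C. Bordenave and G. L. Torrisi. Large deviations of Poisson cluster processes. \emph{Stoch. Models} 23 (2007), 593--625.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

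\bibitem{CCT} M. Campanino, D. Capocaccia and B. Tirozzi. The local central limit theorem for a Gibbs random field. \emph{Comm. Math. Phys.} 70 (1979), 125--132.

\bibitem{CO} M. Cassandro and E. Olivieri. Renormalization group and analyticity in one dimension: a proof of Dobrushin's theorem. \emph{Comm. Math. Phys.} 80 (1981), 255--269.

\bibitem{COT} M. Cassandro, E. Olivieri and B. Tirozzi. Infinite differentiability for one-dimensional spin system with long range random interaction. \emph{Comm. Math. Phys.} 87 (1982), 229--252.

\bibitem{CS} N. R. Chaganty and J. Sethuraman. Strong large deviation and local limit theorems. \emph{Ann. Probab.} 21 (1993), 1671--1690.

\bibitem{CW} Z. Cheng and H. Wang. Limit theorems for discrete-time nonlinear marked Hawkes processes. arXiv:2612.27772.

\bibitem{Dob} R. L. Dobrushin. Conditions for the absence of phase transitions in one-dimensional classical systems. \emph{Math. USSR-Sb.} 22 (1974), 28--48.

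\bibitem{DM} R. L. Dobrushin and R. A. Minlos. Existence and continuity of pressure in classical statistical physics. \emph{Theory Probab. Appl.} 12 (1967), 535--559.

\bibitem{Dyson} F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969), 91--107.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.

\bibitem{GZ} F. Gao and L. Zhu. Precise deviations for Hawkes processes. \emph{Bernoulli} 27 (2021), 221--248.

\bibitem{HBB} S. J. Hardiman, N. Bercot and J.-P. Bouchaud. Critical reflexivity in financial markets: a Hawkes process analysis. \emph{Eur. Phys. J. B} 86 (2013), 442.

\bibitem{Hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58 (1971), 83--90.

\bibitem{HO} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11 (1974), 493--503.

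\bibitem{KP} R. Koteck\'y and D. Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103 (1986), 491--498.

\bibitem{Mattila} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Ogata} Y. Ogata. Statistical models for earthquake occurrences and residual analysis for point processes. \emph{J. Amer. Statist. Assoc.} 83 (1988), 9--27.

\bibitem{Ruelle} D. Ruelle. Superstable interactions in classical statistical mechanics. \emph{Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{WZ} Y. Wang and L. Zhu. Moderate deviations for nonlinear Hawkes processes. arXiv:2609.10203.

\bibitem{ZhuCLT} L. Zhu. Central limit theorem for nonlinear Hawkes processes. \emph{J. Appl. Probab.} 50 (2013), 760--771.

\bibitem{ZhuP} L. Zhu. Process-level large deviations for nonlinear Hawkes point processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 845--871.

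\bibitem{ZhuM} L. Zhu. Large deviations for Markovian nonlinear Hawkes processes. \emph{Ann. Appl. Probab.} 25 (2015), 548--581.

\end{thebibliography}

\end{document}
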